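# Beyond $W_1$ in the local free transportation inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Popescu proved that $W_1^2\le 2\mathcal H$ for probability measures on $[-2,2]$, where $\mathcal H$ is the logarithmic energy of their difference. We replace $W_1$, an $L^1$ norm, by the corresponding $L^3$ norm with the same constant. The exponent 3 is optimal, and we find all extremizers. The dual estimate solves Popescu's two open problems on the local log-Sobolev inequality. We then characterize the reference measures for which $W_1$ can be replaced by $W_p$, and the continuous potentials that satisfy the free Talagrand inequality. A real-analytic potential satisfies it exactly when it is one-cut regular and grows at least quadratically. Finally, we find the sharp $W_1$ constant on every finite union of intervals.

## 1. Introduction

Let $I=[-2,2]$. We use the same letters for the semicircle and arcsine laws and for their densities:
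$$\alpha(x)=\frac{\sqrt{4-x^2}}{2\pi},\qquad \beta(x)=\frac1{\pi\sqrt{4-x^2}}.$$
Throughout, $\|\cdot\|_p$ is the norm of $L^p(\alpha)$ and $F_\mu$ is the distribution function of $\mu$. For compact $K\subset\mathbb R$, let $\mathcal P(K)$ be the set of probability measures on $K$ of finite logarithmic energy. Such measures have no atoms. Put
$$\mathcal H(\mu,\nu)=-\iint\log|x-y|\,(\mu-\nu)(dx)(\mu-\nu)(dy),\qquad H\mu(x)=\mathrm{p.v.}\!\int\frac{2\,\mu(dy)}{x-y}.$$
For a potential $V$, let $\mu_V$ be the minimizer of $E_V(\mu)=\int V\,d\mu-\iint\log|x-y|\,d\mu\,d\mu$.

### Previous results

The main theorem of Popescu [P] is the sharp inequality
$$W_1^2(\mu,\nu)\le 2\mathcal H(\mu,\nu),\qquad \mu,\nu\in\mathcal P(I).\tag{1}$$
He showed that no $W_p$ version with $p>1$ holds uniformly in $\mu$ and $\nu$. He asked about the best constant and the extremizers on a union of intervals.

He also proved that $2\mathcal H(\mu,\nu)\le\|H\mu-H\nu\|_2^2$, and that no such bound holds with an $L^q(\alpha)$ norm for $q<3/2$. His Open Problems 1 and 2 ask whether $q=3/2$, or any $q<2$, is possible.

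Maïda and Maurel-Segala [MM] proved $W_1^2(\mu,\mu_V)\le C(E_V(\mu)-E_V(\mu_V))$ for continuous $V$ of at least quadratic growth. Chafaï, Hardy and Maïda [CHM] extended this and (1) to Coulomb energies in higher dimensions, without sharp constants. They asked for a $W_2$ variant of the global inequality.

On the line, that variant is the free Talagrand inequality
$$W_2^2(\mu,\mu_V)\le C\,\big(E_V(\mu)-E_V(\mu_V)\big).\tag{2}$$
It is known for quadratic $V$ [BV], for uniformly convex $V$ [HPU], and for convex $V$ that are uniformly convex at infinity [LP1]. Mustapha [Mu] obtained related inequalities for mildly non-convex potentials. Ledoux and Popescu [LP2] showed, under regularity assumptions, that (2) implies a free Poincaré inequality.

To my knowledge, no characterization of (2) was known, and Popescu's questions had not been answered.

### New results

**Theorem 1.** Let $\mu,\nu\in\mathcal P(I)$ and $w=(F_\mu-F_\nu)/\alpha$. Then
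$$W_1^2(\mu,\nu)=\|w\|_1^2\ \le\ \|w\|_3^2\ \le\ 2\mathcal H(\mu,\nu)\ \le\ \|H\mu-H\nu\|_{3/2}^2.\tag{3}$$
Each of the last two inequalities is an equality if and only if $w$ is a multiple of
$$b_r(x)=\frac1{1-rx+r^2}\quad\text{for some } r\in(-1,1).$$
The exponent $3$ cannot be increased, and $3/2$ cannot be decreased, even with worse constants.

Since $\|b_r\|_1=1$ and $\|b_r\|_3=(1-r^2)^{-1}$, the gain over (1) is unbounded. The last inequality in (3) solves both open problems of [P], with the sharp constant.

Next fix $\nu\in\mathcal P(I)$ and $1<p<\infty$. Let $C_p(\nu)\in[0,\infty]$ be the best constant in
$$W_p^2(\mu,\nu)\le C\,\mathcal H(\mu,\nu)\qquad\text{for all }\mu\in\mathcal P(I).$$
Let $\rho$ be the density of the absolutely continuous part of $\nu$. With the convention $0\cdot\infty=0$, put
$$Q(G)=\frac12\iint_{\mathbb R^2}\Big(\frac{G(x)-G(y)}{x-y}\Big)^2dx\,dy,\qquad N_p(G)=\Big(\int_I|G|^p\rho^{1-p}\,dx\Big)^{1/p}.$$
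Let $\mathcal G$ be the set of continuous functions on $\mathbb R$ that vanish outside $I$ and have $Q(G)<\infty$. For compact $E\subset(-2,2)$, let $\operatorname{Cap}E=\inf\{Q(G):G\in\mathcal G,\ G\ge1\text{ on }E\}$. We use three more best constants.

* $S_p(\nu)$ is the best constant in $N_p(G)^2\le S\,Q(G)$ for $G\in\mathcal G$.
* $B_p(\nu)$ is the best constant in $\big(\int_E\rho^{1-p}dx\big)^{2/p}\le B\operatorname{Cap}E$.
* $P(\nu)$ is the best constant in the free Poincaré inequality of [LP2]:
$$\frac12\sum_{n\ge1} nf_n^2\le P\int (f')^2\,d\nu,\qquad f=\sum_{n\ge0} f_nT_n(x/2)\in C^1(I).$$

**Theorem 2.**

(a) For $1<p<\infty$, $\ S_p(\nu)\le C_p(\nu)\le p^2S_p(\nu)$.

(b) For $p\ge2$, $\ B_p(\nu)\le C_p(\nu)\le16p^2B_p(\nu)$.

(c) $P(\nu)\le C_2(\nu)\le4P(\nu)$.

(d) For $1<p\le3$ and all $\mu,\nu\in\mathcal P(I)$,
$$W_p^2(\mu,\nu)\le 2p^2\,\big\|(\alpha/\rho)^{p-1}\big\|_{3/(3-p)}^{2/p}\ \mathcal H(\mu,\nu).$$

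(e) $2\le C_3(\alpha)\le2(54/35)^{2/3}<2.68$, and $C_p(\alpha)=\infty$ for $p>3$.

At $p=1$ the formula in (d) is exactly (1). I do not know whether $C_3(\alpha)=2$.

Now let $V:\mathbb R\to\mathbb R$ be continuous with $V(x)-2\log|x|\to\infty$ as $|x|\to\infty$. After an affine change of variable, the convex hull of $\operatorname{supp}\mu_V$ is $I$. By [ST, Theorems I.1.3 and I.4.8], there is a constant $K_V$ such that
$$\zeta(x)=V(x)-2\int\log|x-y|\,\mu_V(dy)-K_V$$
is continuous, nonnegative, and zero on $\operatorname{supp}\mu_V$. Put
$$A(V)=\sup_{|x|>2}\frac{(|x|-2)^2}{\zeta(x)}.$$
Let $C(V)$ be the best constant in (2) over compactly supported $\mu$.

**Theorem 3.** For every such $V$,
$$\max\{A(V),P(\mu_V)\}\ \le\ C(V)\ \le\ 4A(V)+8P(\mu_V).$$

A real-analytic $V$ is *one-cut regular* if $\operatorname{supp}\mu_V$ is one interval, the density is positive in its interior and vanishes exactly like a square root at both ends, and $\zeta>0$ outside it.

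**Corollary 4.** A real-analytic $V$ as above satisfies (2) for some finite $C$ if and only if it is one-cut regular and $\liminf_{|x|\to\infty}V(x)/x^2>0$.

For example, $x^4/4+cx^2/2$ is well known to be one-cut regular exactly when $c>-2$. So it satisfies (2) exactly when $c>-2$, although it is convex only for $c\ge0$.

Finally, let $K=\bigcup_{j=1}^n[e_{2j-1},e_{2j}]$ with $e_1<\dots<e_{2n}$. Let $R(z)=\prod_j(z-e_j)$, and take the branch $\sqrt R\sim z^n$ on $\mathbb C\setminus K$.

**Theorem 5.** There is a unique real monic polynomial $q$ of degree $n$ such that $q/\sqrt R=1+O(z^{-2})$ at infinity and $q/\sqrt R$ has integral zero over each bounded gap of $K$. Write
$$\frac{q(z)}{\sqrt{R(z)}}-1=\int_K\frac{\sigma_K(dx)}{z-x}=\frac{c_K}{z^2}+O(z^{-3}).$$
Then $W_1^2(\mu,\nu)\le c_K\mathcal H(\mu,\nu)$ for all $\mu,\nu\in\mathcal P(K)$. The constant is sharp: equality holds if and only if $\mu-\nu$ is a multiple of $\sigma_K$.

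For $K=I$ we have $q=z$ and $c_K=2$, which is (1).

## 2. Formulas for the energy

For compactly supported $\mu,\nu$ of finite energy, $\mathcal H(\mu,\nu)=\int_0^\infty|\hat\mu-\hat\nu|^2\,dt/t$ by [D, (6.47)]. Plancherel's theorem turns this into
$$\mathcal H(\mu,\nu)=Q(G),\qquad G=F_\mu-F_\nu.\tag{4}$$
Also $W_1(\mu,\nu)=\int|G|\,dx$.

Define $\mu^\vee,\nu^\wedge$ by the distribution functions $\max(F_\mu,F_\nu)$ and $\min(F_\mu,F_\nu)$. Their sum is $\mu+\nu$, so they belong to $\mathcal P(K)$ whenever $\mu$ and $\nu$ do. Their distribution functions differ by $|G|$. Hence
$$\mathcal H(\mu^\vee,\nu^\wedge)=Q(|G|)\le Q(G),\quad\text{with equality only if $G$ does not change sign.}\tag{5}$$

Let $t_n(x)=T_n(x/2)$ and $u_n(x)=U_n(x/2)$ be the rescaled Chebyshev polynomials. The $u_n$ form an orthonormal basis of $L^2(\alpha)$, and
$$t_{n+1}'=\tfrac{n+1}2u_n,\qquad(\alpha u_n)'=-(n+1)t_{n+1}\beta,\qquad b_r=\sum_{n\ge0} r^nu_n.\tag{6}$$

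Let $\mu,\nu\in\mathcal P(I)$ and $m_n=\int t_n\,d(\mu-\nu)$. Haagerup's formula [LP2, Lemma 1] and polarization give $\mathcal H(\mu,\nu)=\sum_{n\ge1}2m_n^2/n$. The function $w=G/\alpha$ lies in $L^2(\alpha)$, because $G$ is bounded and $1/\alpha$ is integrable. Write $w=\sum a_nu_n$. Integration by parts gives $m_{n+1}=-\frac{n+1}2a_n$, so
$$2\mathcal H(\mu,\nu)=2Q(G)=\sum_{n\ge0}(n+1)a_n^2=:\|w\|_*^2.\tag{7}$$

Suppose $G$ is absolutely continuous, vanishes outside $I$, and satisfies $|G'|\le C\beta$. Then $G$ is a multiple of some $F_\mu-F_\nu$: take $\nu=\beta$ and $\mu=\beta+\varepsilon G'\,dx$. So homogeneous statements about $F_\mu-F_\nu$ apply to every Lipschitz $G\in\mathcal G$, and to $G=\alpha w$ for every $w$ smooth on $I$.

## 3. Proof of Theorem 1

The first inequality in (3) is Hölder's. By (7), the second says that $\|w\|_3\le\|w\|_*$.

The law $\alpha$ is the law of the trace on $SU(2)=S^3$. Under this identification, $\|w\|_3\le\|w\|_*$ is the zonal case of Lieb's sharp Sobolev inequality for $H^{1/2}(S^3)$ [L, B]. We give a short direct proof. Traces of Hankel matrices are used in a similar spirit by Gérard and Grellier [GG].

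### The cubic inequality

We have $u_iu_{i'}=\sum_{k=0}^{\min(i,i')}u_{i+i'-2k}$. Hence $\int u_iu_{i'}u_{i''}\,d\alpha$ equals $1$ if $(i,i',i'')=(j+k,k+l,l+j)$ for some integers $j,k,l\ge0$, which are then unique. Otherwise it equals $0$.

Let $\Gamma$ be the real symmetric Hankel matrix $(a_{j+k})_{j,k\ge0}$, with eigenvalues $\lambda_i$. Then $\sum\lambda_i^2=\sum_{j,k}a_{j+k}^2=\|w\|_*^2$. If the $a_n$ decay geometrically, then
$$\int w^3\,d\alpha=\sum_{j,k,l}a_{j+k}a_{k+l}a_{l+j}=\operatorname{Tr}\Gamma^3=\sum\lambda_i^3\le\Big(\sum\lambda_i^2\Big)^{3/2}=\|w\|_*^3.\tag{8}$$

For general $\mu,\nu$, we may assume $w\ge0$ by (5). For $0<s<1$, put $w_s=\sum s^na_nu_n$. If $\Pi_s$ is the Poisson kernel and $\theta,\varphi\in(0,\pi)$, then
$$\sum_n s^nu_n(2\cos\theta)u_n(2\cos\varphi)=\frac{\Pi_s(\theta-\varphi)-\Pi_s(\theta+\varphi)}{4s\sin\theta\sin\varphi}\ge0.$$
So $w_s\ge0$, and (8) gives $\|w_s\|_3\le\|w_s\|_*\le\|w\|_*$. Since $w_s\to w$ in $L^2(\alpha)$, Fatou's lemma gives $\|w\|_3\le\|w\|_*$.

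In particular this bound holds for all polynomials. So (8) extends by continuity to every $w$ with $\|w\|_*<\infty$.

Suppose $\|w\|_3=\|w\|_*\ne0$. By (5), $w$ has one sign, say $w\ge0$. Equality in (8) forces $\Gamma=(v_jv_k)$ for some nonzero $v\in\ell^2$. The Hankel structure gives $v_{j+1}v_k=v_jv_{k+1}$. Choosing $k$ with $v_k\neq0$, we get $v_{j+1}=rv_j$ for all $j$, and $|r|<1$. Thus $w$ is a multiple of $b_r$.

Conversely, $b_r>0$ and its Hankel matrix is positive of rank one. So $\|b_r\|_3=\|b_r\|_*=(1-r^2)^{-1}$.

### The log-Sobolev inequality

Let $\sigma=\mu-\nu$ and $\xi=H\sigma$. We may assume $\xi\in L^{3/2}(\alpha)$. We claim that
$$\int\xi u_n\,d\alpha=(n+1)a_n.\tag{9}$$
This needs proof, since $\xi$ is only an almost-everywhere principal value and $\sigma$ might have a singular part.

Let $g(z)=\int(z-y)^{-1}\sigma(dy)$, and let $\Phi(z)=\sum_{n\ge1}m_nz^n$ for $|z|<1$. Since $m_0=0$, the generating function of the $t_n$ gives
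$$\Psi(z):=(z^{-1}-z)\Phi(z)=\tfrac12(z^{-1}-z)^2\,g(z+z^{-1}).$$
The function $\Phi$ is the Cauchy integral of the symmetric lift of $\sigma$ to the unit circle. Hence $\Phi$ and $\Psi$ lie in the Hardy spaces of every exponent less than $1$ [Du, Theorem 3.5].

By the Plemelj–Privalov formulas, $g$ has nontangential limits $\frac12\xi\mp i\pi\,d\sigma/dx$ almost everywhere. Therefore
$$\operatorname{Re}\Psi(e^{i\theta})=-\sin^2\theta\ \xi(2\cos\theta).$$
Moreover $\Psi(e^{i\theta})$ is integrable, because $\xi$ and $d\sigma/dx$ lie in $L^1(\alpha)$. By Smirnov's theorem [Du, Theorem 2.11], $\Psi$ lies in the Hardy space $H^1$. Its Taylor coefficients are thus the Fourier coefficients of its boundary values.

The Laurent series $\Psi(z)u_n(z+z^{-1})=(z^{-n-1}-z^{n+1})\Phi(z)$ has constant term $m_{n+1}$. Hence
$$\int\xi u_n\,d\alpha=-\frac1\pi\int_{-\pi}^{\pi}\operatorname{Re}\Psi(e^{i\theta})\,u_n(2\cos\theta)\,d\theta=-2m_{n+1},$$
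which is (9).

Apply (9) to the polynomial $w^{(M)}=\sum_{n\le M}a_nu_n$:
$$\|w^{(M)}\|_*^2=\int\xi\,w^{(M)}\,d\alpha\le\|\xi\|_{3/2}\|w^{(M)}\|_3\le\|\xi\|_{3/2}\|w^{(M)}\|_*.$$
Letting $M\to\infty$ proves $\|w\|_*\le\|\xi\|_{3/2}$, the last inequality in (3).

It also gives $\|w\|_*^2\le\|\xi\|_{3/2}\|w\|_3$, so equality forces $\|w\|_3=\|w\|_*$. Conversely, if $w=b_r$, then $\xi=\partial_r(rb_r)=(1-r^2)b_r^2$. Hence $\|\xi\|_{3/2}=(1-r^2)^{-1}=\|b_r\|_*$.

The proof of the inequality did not use finiteness of the energies. It therefore applies to all probability measures on $I$, with $\mathcal H$ read as $\sum 2m_n^2/n$.

### The exponents

Let $r\uparrow1$. On the set $\{2-x\le(1-r)^2\}$, whose $\alpha$-measure is of order $(1-r)^3$, we have $b_r\ge\frac12(1-r)^{-2}$. So for $p>3$,
$$\|b_r\|_p/\|b_r\|_*\ge c(1-r)^{3/p-1}\to\infty.$$

For exponents below $3/2$, use Popescu's example $a_n=r^n/(n+1)$. Here $\xi=b_r\le1/(r(2-x))$ stays bounded in $L^q(\alpha)$ for $q<3/2$, while $\|w\|_*\to\infty$. ∎

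## 4. Proof of Theorem 2

Part (i) of the next lemma is a known comparison with a negative Sobolev norm; see [J, Pe] for $p=2$ and [LZ, Proposition 3]. Jourdain [J] used it to relate the classical Poincaré inequality to a transport-$\chi^2$ inequality. We include a proof that allows $\nu$ to have a singular part.

**Lemma 6.** Let $\mu,\nu\in\mathcal P(I)$, $G=F_\mu-F_\nu$ and $\mu_\varepsilon=(1-\varepsilon)\nu+\varepsilon\mu$. Then

(i) $W_p(\mu,\nu)\le pN_p(G)$;

(ii) $\liminf_{\varepsilon\downarrow0}\varepsilon^{-1}W_p(\mu_\varepsilon,\nu)\ge N_p(G)$.

*Proof.* Let $X_\mu(u)=\min\{x\in I:F_\mu(x)\ge u\}$, so that $W_p^p(\mu,\nu)=\int_0^1|X_\mu-X_\nu|^p\,du$. Let $J(x)$ be the interval between $F_\mu(x)$ and $F_\nu(x)$. Up to endpoints, $x$ lies between $X_\mu(u)$ and $X_\nu(u)$ exactly when $u\in J(x)$. By Fubini's theorem,
$$W_p^p(\mu,\nu)=\int_I\int_{J(x)}p|x-X_\nu(u)|^{p-1}du\,dx=\int_I\int_{J(x)}p|x-X_\mu(u)|^{p-1}du\,dx.\tag{10}$$

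(i) Let $T=X_\mu\circ F_\nu$ be the monotone transport from $\nu$ to $\mu$. For $u$ in the interior of $J(x)$, the point $X_\mu(u)$ lies between $x$ and $T(x)$. The second formula in (10), Hölder's inequality and $\rho\,dx\le d\nu$ give
$$W_p^p\le p\int|G|\,|T(x)-x|^{p-1}dx\le pN_p(G)\,W_p^{p-1}.$$

(ii) For almost every $x$ we have $F_\nu'(x)=\rho(x)$. Fix such an $x$ and any $\kappa>\rho(x)$. Then $|F_\nu(x\pm t)-F_\nu(x)|<\kappa t$ for small $t>0$. Hence $|X_\nu(u)-x|\ge|u-F_\nu(x)|/\kappa$ for $u$ near $F_\nu(x)$.

For the pair $(\mu_\varepsilon,\nu)$ and small $\varepsilon$, the first inner integral in (10) is therefore at least $\varepsilon^p|G(x)|^p\kappa^{1-p}$. As $\kappa>\rho(x)$ is arbitrary, Fatou's lemma gives (ii). ∎

**Proof of (a).** The upper bound follows from Lemma 6(i) and (4).

For the lower bound, first note that Lipschitz test functions suffice in the definition of $S_p$. Indeed, any $G\in\mathcal G$ is a uniform limit of mollifications of $G((1+\delta)\,\cdot)$ supported in $I$. These operations do not increase $Q$, and Fatou's lemma applies to $N_p$.

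Assume $C_p(\nu)<\infty$. Since $\mathcal H(\mu_\varepsilon,\nu)=\varepsilon^2\mathcal H(\mu,\nu)$, Lemma 6(ii) gives
$$N_p(F_\mu-F_\nu)^2\le C_p(\nu)\,Q(F_\mu-F_\nu)\qquad\text{for all }\mu\in\mathcal P(I).\tag{11}$$
Apply this with $F_\mu=(x+2)/4$ and with its square. These two functions differ everywhere in $(-2,2)$, so $\rho>0$ almost everywhere on $I$.

Let $G\in\mathcal G$ be Lipschitz and let $E_n=\{\rho>1/n\}$. For large $n$, define $G_n\in\mathcal G$ by $G_n'=(G'-c_n)\mathbf 1_{E_n}$, where $c_n$ is the average of $G'$ over $E_n$. For small $t$, the measure $\nu+tG_n'\,dx$ lies in $\mathcal P(I)$. So (11) gives $N_p(G_n)^2\le C_p(\nu)Q(G_n)$.

We have $c_n\to0$ and $G_n'\to G'$ in $L^2(dx)$. Hence $G_n\to G$ uniformly and $Q(G_n)\to Q(G)$. Fatou's lemma gives $S_p(\nu)\le C_p(\nu)$.

**Proof of (b).** It suffices to show $B_p\le S_p\le16B_p$. The first inequality is immediate. For the second we use Maz'ya's truncation method [Ma].

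For $G\in\mathcal G$ and $k\in\mathbb Z$, put
$$G_k=\min\{(|G|-2^k)_+,2^k\},\qquad E_k=\{|G|\ge2^{k+1}\}.$$
Then $\operatorname{Cap}E_k\le4^{-k}Q(G_k)$. Also $\sum_k|G_k(x)-G_k(y)|\le|G(x)-G(y)|$, so $\sum_kQ(G_k)\le Q(G)$. Since $p\ge2$,
$$N_p(G)^p\le\sum_k2^{(k+2)p}\int_{E_k}\rho^{1-p}dx\le4^p\sum_k\big(B_pQ(G_k)\big)^{p/2}\le4^p\big(B_pQ(G)\big)^{p/2}.$$

**Proof of (c).** It suffices to show $S_2=P$. Let $f\in C^1(I)$ and $G=\alpha\sum a_nu_n$. By (6) and Parseval's identity,
$$\int f'G\,dx=\frac12\sum_{n\ge0}(n+1)f_{n+1}a_n.\tag{12}$$

Choose $a_n=f_{n+1}$ for $n<M$, and $a_n=0$ otherwise. Then $\int f'G\,dx=Q(G)=\frac12\sum_{n\le M}nf_n^2$. By Cauchy–Schwarz, $Q(G)^2\le S_2\,Q(G)\int(f')^2d\nu$. Letting $M\to\infty$ gives $P\le S_2$.

Conversely, suppose $P<\infty$ and let $G\in\mathcal G$ be Lipschitz. By (7) and (12),
$$\Big(\int\phi\, G\,dx\Big)^2\le P\,Q(G)\int\phi^2\,d\nu$$
for every continuous $\phi=f'$. Approximation in $L^2(dx+d\nu)$ extends this to bounded Borel $\phi$. Take $\phi=G/(\rho+\delta)$, redefined as zero on a Lebesgue-null set carrying the singular part of $\nu$. This gives $\int G^2/(\rho+\delta)\,dx\le P\,Q(G)$. Letting $\delta\downarrow0$ gives $S_2\le P$.

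**Proof of (d).** By Hölder's inequality,
$$N_p(G)^p=\int|w|^p(\alpha/\rho)^{p-1}d\alpha\le\|w\|_3^p\,\big\|(\alpha/\rho)^{p-1}\big\|_{3/(3-p)}.$$
Now apply Lemma 6(i) and Theorem 1.

**Proof of (e).** For $\nu=\alpha$ we have $N_p(G)=\|w\|_p$. By Theorem 1, $S_3(\alpha)=2$ and $S_p(\alpha)=\infty$ for $p>3$. Together with (a), this proves everything except the upper bound.

Let $\gamma(u)=\alpha(X_\alpha(u))$, so that $X_\alpha'=1/\gamma$. The derivative $(\gamma^3)'=-3X_\alpha/(4\pi^2)$ is decreasing, so $\gamma^3$ is concave and nonnegative on $[0,1]$. Thus
$$\gamma\big(F_\alpha(x)+sG(x)\big)\ge(1-s)^{1/3}\alpha(x)\qquad(0\le s\le1).$$
Integrating $1/\gamma$ gives
$$\big|X_\alpha(F_\alpha(x)+sG(x))-x\big|\le\tfrac32\big(1-(1-s)^{2/3}\big)|w(x)|.$$
By (10) and Theorem 1,
$$W_3^3(\mu,\alpha)\le\frac{27}4\int_0^1(1-t^{2/3})^2dt\ \|w\|_3^3=\frac{54}{35}\|w\|_3^3\le\frac{54}{35}\big(2\mathcal H(\mu,\alpha)\big)^{3/2}.\qquad∎$$

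## 5. The free Talagrand inequality

To pass from $I$ to the whole line, we fold the line onto $I$ by the inversion $\iota(x)=4/x$. Let $\tau(x)=x$ on $I$ and $\tau(x)=\iota(x)$ outside $I$. Let $d(x)=(|x|-2)_+$.

**Lemma 7.** Let $\mu$ be a compactly supported probability measure of finite energy, and let $\nu\in\mathcal P(I)$. Then $\tilde\mu=\tau_\#\mu$ lies in $\mathcal P(I)$, and
$$W_2^2(\mu,\tilde\mu)\le4\int d(x)^2\,\mu(dx),\qquad\mathcal H(\tilde\mu,\nu)\le2\mathcal H(\mu,\nu).$$

*Proof.* The measure $\tilde\mu$ is the sum of $\mu|_I$ and a bi-Lipschitz image of $\mu|_{I^c}$, so it has finite energy. The first bound follows from $|x-\tau(x)|\le2d(x)$.

Let $G=F_\mu-F_\nu$ and $\tilde G=F_{\tilde\mu}-F_\nu$. We have $\tau^{-1}[-2,x]=[4/x,x]$ for $-2<x<0$, and $\tau^{-1}(x,2]=(x,4/x)$ for $0<x<2$. Since $\tau_\#\nu=\nu$, it follows that $\tilde G=(G-G\circ\iota)\mathbf 1_I$. Hence, almost everywhere,
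$$G-G\circ\iota=\tilde G-\tilde G\circ\iota.$$

The measure $dx\,dy/(x-y)^2$ is invariant under $\iota\times\iota$, so composition with $\iota$ preserves $Q$. The functions $\tilde G$ and $\tilde G\circ\iota$ vanish outside $I$ and on $I$, respectively. Expanding the square and substituting $y\mapsto4/y$ in the cross term gives
$$4Q(G)\ge Q(G-G\circ\iota)=2Q(\tilde G)+8\iint_{I^2}\frac{\tilde G(x)\tilde G(y)}{(4-xy)^2}\,dx\,dy.$$
The last integral converges absolutely by Cauchy–Schwarz, since $Q(\tilde G)<\infty$.

It is also nonnegative. For $0<s<1$, the kernel $(4-sxy)^{-2}$ is a power series in $xy$ with positive coefficients, so it is positive semidefinite. It is at most $4(4-xy)^{-2}$ on $I^2$, so we may let $s\uparrow1$. Thus $Q(\tilde G)\le2Q(G)$, and (4) finishes the proof. ∎

**Proof of Theorem 3.** Put $\nu=\mu_V$. Only measures $\mu$ of finite energy matter in (2). For these, expanding the energy gives
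$$E_V(\mu)-E_V(\nu)=\int\zeta\,d\mu+\mathcal H(\mu,\nu).\tag{13}$$

*Upper bound.* The triangle inequality, Lemma 7 and Theorem 2(c) give
$$W_2(\mu,\nu)\le\Big(4A(V)\int\zeta\,d\mu\Big)^{1/2}+\big(8P(\nu)\,\mathcal H(\mu,\nu)\big)^{1/2}.$$
Cauchy–Schwarz and (13) yield $C(V)\le4A(V)+8P(\nu)$.

*Lower bound.* Assume $C(V)<\infty$. Let $\lambda$ be the uniform law on a small interval around a point $x\notin I$, and let $\mu=(1-\varepsilon)\nu+\varepsilon\lambda$. Then
$$\varepsilon\int d(y)^2\,\lambda(dy)\le W_2^2(\mu,\nu)\le C(V)\Big(\varepsilon\int\zeta\,d\lambda+\varepsilon^2\mathcal H(\lambda,\nu)\Big).$$
Divide by $\varepsilon$, let $\varepsilon\to0$, and shrink the interval to $x$. This gives $A(V)\le C(V)$.

Next take $d\mu=2F_\nu\,d\nu$. Then $G=F_\nu^2-F_\nu$ has no zero in $(-2,2)$. All mixtures of $\mu$ and $\nu$ are carried by $\{\zeta=0\}$. So (13) and Lemma 6(ii) give $N_2(G)^2\le C(V)\mathcal H(\mu,\nu)<\infty$.

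Therefore $\rho>0$ almost everywhere on $I$, and so $\zeta=0$ on $I$. By (13), $C_2(\nu)\le C(V)$. Theorem 2(c) now gives $P(\nu)\le C(V)$. ∎

**Proof of Corollary 4.** We use a standard structure theorem ([DKM]; see also [D, Chapter 6]). Suppose $V$ is real-analytic, $V(x)/\log|x|\to\infty$, and $\operatorname{supp}\mu_V=I$. Then there is a real-analytic $h$ on $\mathbb R$ such that
$$d\mu_V=h\,d\alpha,\qquad\zeta'(x)=\operatorname{sgn}(x)\,h(x)\sqrt{x^2-4}\quad(|x|>2).$$
In this case, regularity means that $h>0$ on $I$ and $\zeta>0$ off $I$.

Suppose $V$ is one-cut regular and grows at least quadratically. By Theorem 1, $P(\mu_V)=S_2(\mu_V)\le2/\min_Ih$. The function $\zeta$ is comparable to $d^{3/2}$ near $\pm2$. It is continuous and positive off $I$, and grows at least quadratically. So $A(V)<\infty$, and Theorem 3 gives (2).

Conversely, suppose (2) holds. Then $A(V)<\infty$, which gives quadratic growth and $\zeta>0$ off $I$. Also $S_2(\mu_V)=P(\mu_V)<\infty$, so the support is $I$.

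Suppose $h(x_0)=0$ for some $x_0\in I$. An interior zero has even order, so in every case $\rho(x)\le C|x-x_0|^{3/2}$ on $I$. Let $G_\delta$ be the tent function of height $1$ on a subinterval of $I$ of length $\delta$ with endpoint $x_0$. Then $Q(G_\delta)$ does not depend on $\delta$, whereas $N_2(G_\delta)^2\ge c\,\delta^{-1/2}$. This contradicts $S_2(\mu_V)<\infty$. ∎

## 6. Proof of Theorem 5

The condition at infinity fixes the two leading coefficients of $q$. The gap conditions are $n-1$ linear equations for the other $n-1$ coefficients. A solution of the homogeneous system has degree at most $n-2$ and a zero in each of the $n-1$ gaps, so it vanishes. Hence $q$ exists and is unique.

The boundary values of $q/\sqrt R$ on the two sides of $K$ are purely imaginary and opposite. By Cauchy's formula, $q/\sqrt R-1$ is the Cauchy transform of a real signed measure $\sigma_K$ on $K$, with density $\pm q/(\pi\sqrt{|R|})$ on each component. The expansion at infinity shows that $\sigma_K$ has mass $0$ and first moment $c_K$.

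The potential $U(x)=-\int\log|x-y|\,\sigma_K(dy)$ is continuous. Away from the endpoints, $U'=1-\operatorname{Re}(q/\sqrt R)$. This equals $1$ on $K$ and has mean $1$ over each gap. So $U(x)=x+\text{const}$ on $K$, with the same constant on every component.

The form $\langle\eta,\eta'\rangle=-\iint\log|x-y|\,d\eta\,d\eta'$ is an inner product on signed measures on $K$ of mass zero and finite energy [ST, Lemma I.1.8]. We have just shown that
$$\langle\eta,\sigma_K\rangle=\int x\,d\eta,\qquad\text{and in particular}\qquad\langle\sigma_K,\sigma_K\rangle=c_K.$$

Take $\eta=\nu^\wedge-\mu^\vee$, so that $\int x\,d\eta=\int|G|\,dx=W_1(\mu,\nu)$. Cauchy–Schwarz and (5) give
$$W_1^2(\mu,\nu)\le c_K\,Q(|G|)\le c_K\,\mathcal H(\mu,\nu).$$
Equality forces $\eta$ to be a multiple of $\sigma_K$ and $G$ to have one sign. Then $\mu-\nu=\pm\eta$.

Conversely, suppose $\mu-\nu=t\sigma_K$. Then $W_1(\mu,\nu)\ge|t|c_K$ and $\mathcal H(\mu,\nu)=t^2c_K$, so equality holds. The normalized positive and negative parts of $\sigma_K$ form such a pair with $t\neq0$. ∎
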